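\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Weighted Sobolev inequalities of arbitrary order on an interval and application to the overdetermined Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Embeddings of a weighted Sobolev space of order $n$ on an interval into $L^q$ are characterized for all $n$, $1<p<\infty$ and $0<q<\infty$, with general weights at every derivative and any separated boundary conditions. Each embedding is equivalent to $n$ Hardy inequalities of the first order, and it can be verified on the functions which nearly maximize the Wronskian at a point. This solves the overdetermined Hardy problem in every order and gives criteria for positivity and discreteness of the spectrum of higher order Sturm--Liouville operators.

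\section{Introduction}

Let $I:=(\alpha,\beta)$, $-\infty\le\alpha<\beta\le\infty$, be an interval, for instance the semiaxis. Fix an integer $n\ge1$, an exponent $1<p<\infty$ with conjugate $p'$, and non-negative measurable weights $v_0,\dots,v_n$ subject only to
\begin{equation}\label{V}
v_0,\dots,v_{n-1}\in L^1_{\rm loc}(I),\qquad 0<v_n<\infty\ \text{a.e.},\qquad \sigma:=v_n^{1-p'}\in L^1_{\rm loc}(I).
\end{equation}
Let $W$ consist of the real functions $f$ on $I$ with locally absolutely continuous $f^{(n-1)}$ and
$$
\|f\|_W:=\left(\sum_{k=0}^n\int_I|f^{(k)}|^pv_k\right)^{\frac1p}<\infty .
$$
We call $Jf:=(f,f',\dots,f^{(n-1)})$ the jet of $f$. With the norm $\|f\|_W+|Jf(t)|$, $t\in I$, the space $W$ is a reflexive Banach space. Its topology does not depend on $t$, and convergence in $W$ implies locally uniform convergence of jets.

Boundary conditions are described by a closed subspace $X\subset W$. We call $X$ {\it admissible} if
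\begin{itemize}
\item[(X1)] $X$ contains every $f\in W$ which coincides with an element of $X$ near $\alpha$ and with an element of $X$ near $\beta$;
\item[(X2)] $\|\cdot\|_W$ is a norm on $X$.
\end{itemize}
Property (X1) holds for $W$, for the closure $W_0$ of the compactly supported functions, and for the closure of any class given by separated homogeneous linear conditions at the end-points, whatever their number (Remark \ref{closure}).

The problem is to find necessary and sufficient conditions for the inequality
\begin{equation}\label{Win}
\left(\int_I|f|^qw\right)^{\frac1q}\le C\|f\|_W,\qquad f\in X,
\end{equation}
where $0<q<\infty$ and $w\ge0$. Unless $w=0$ a.e., (X2) is necessary for \eqref{Win}, because a function with $\|f\|_W=0$ is a polynomial. More generally, let $\lambda:I\to\R^n$ be a Borel function, so that $\Lambda f:=\la\lambda,Jf\ra$ is an arbitrary linear differential expression of order less than $n$. We study
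\begin{equation}\label{Lin}
\|\Lambda f\|_{L^q_\mu}\le C\|f\|_W,\qquad f\in X,
\end{equation}
with a $\sigma$-finite Borel measure $\mu$, and
\begin{equation}\label{Rin}
\rho(|\Lambda f|)\le C_\rho\|f\|_W,\qquad f\in X.
\end{equation}
Here $\rho$ is a {\it lattice functional}. This means that $\rho$ maps the non-negative Borel functions to $[0,\infty]$, is positively homogeneous and monotone, satisfies $\rho(g_j)\uparrow\rho(g)$ whenever $g_j\uparrow g$, and for some $\theta\in(0,1]$
\begin{equation}\label{conv}
\rho\big((g_1^\theta+g_2^\theta)^{1/\theta}\big)^\theta\le\rho(g_1)^\theta+\rho(g_2)^\theta .
\end{equation}
In particular, $\rho^\theta$ is subadditive. Examples are the Lebesgue quasinorms, all Banach function norms, and the mixed norms on the semiaxis
\begin{equation}\label{mixed}
\left\|\left(\int_x^\infty k(y,x)w(y)g(y)^qdy\right)^{\frac1q}\right\|_{L^s_u},\qquad
\left\|\left(\int_0^x k(x,y)w(y)g(y)^qdy\right)^{\frac1q}\right\|_{L^s_u}.
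\end{equation}

Suppose that $v_0=\dots=v_{n-1}=0$ and the whole jet vanishes at one end-point. Then $f$ is recovered from $f^{(n)}$ by the positive kernel $(x-y)^{n-1}$, and the theory is well developed. For $n=1$ see \cite{Mu}, \cite{Maz}, \cite{SS}, and for kernels of Oinarov's type see \cite{O2}, \cite{St}, \cite{Kr}. Prokhorov and Stepanov \cite{PS}, whose paper is our starting point, carried this theory over to mixed norms. Positivity is still available when exactly $n$ conditions are divided between the two ends \cite{Si}.

With more than $n$ boundary conditions, or with lower order terms, this reduction to a positive kernel breaks down. The first case is the overdetermined Hardy problem. It was solved by Gurka for $n=1$ (see \cite{OK}, Section 8) and by Nasyrova and Stepanov \cite{NS1}, \cite{NS2} for $n=p=q=2$. Particular families of boundary conditions are treated in \cite{KL}, \cite{KS}, and compactly supported functions, under assumptions on $v_n$ at the end-points, in \cite{KOS}; see also \cite{KPS}, Chapter 4. The second case contains the three-weight problem. For $n=1$ it is well understood, see Oinarov \cite{O1} and \cite{CR}, \cite{PS0}, \cite{KO}. For $n\ge2$ the localization method of Otelbaev \cite{MO} requires regularity of the leading weight, and we know of no earlier criterion under \eqref{V} alone, even for $p=q=2$.

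We characterize \eqref{Win}--\eqref{Rin} for every $n$ and every admissible $X$, assuming only \eqref{V}. The answer has two forms. First, there are vector functions $e_1,\dots,e_n$ and non-decreasing functions $B_1,\dots,B_n$, determined by the right-hand side, such that \eqref{Rin} is equivalent to the $n$ Hardy inequalities
$$
\rho\left(\Big|\la\lambda,e_k\ra\int_0^{B_k}\eta\Big|\right)\le C_k\|\eta\|_{L^p(0,\infty)},\qquad k=1,\dots,n
$$
(Theorem \ref{split}). For \eqref{Win} this gives $n$ conditions of the classical integral form (Theorem \ref{Leb}). The second form is a testing criterion (Theorem \ref{test}). For each $t\in I$ take {\it any} functions $f_{t,1},\dots,f_{t,n}$ in the unit ball of $X$ whose Wronskian at $t$ is at least a fixed fraction of the largest possible one. Then for $p\le q$ the least constant in \eqref{Lin} satisfies
$$
C\approx\sup_{t\in I}\max_{1\le i\le n}\|\chi_{[t,\beta)}\Lambda f_{t,i}\|_{L^q_\mu},
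$$
and there is a counterpart for $q<p$. Without lower order terms the test functions are given by quadratures. In general they come from one-point extremal problems which do not involve the left-hand side. We do not treat $p=1$, $p=\infty$, or right-hand sides with several different exponents.

Section \ref{PR} contains a lemma on the identity minus an averaging operator, which is the basis of the method. In Section \ref{F} we apply it $n$ times to split a Volterra operator with a degenerate kernel of arbitrary sign into Hardy operators. In Section \ref{L} we apply it $n$ more times to replace the Sobolev norm by the norm of a single differential expression. The two criteria are proved in Sections \ref{H} and \ref{T}. Section \ref{App} gives the applications to the overdetermined Hardy inequality and to spectral theory.

Throughout, $C$ and $C_\rho$ denote the least constants, possibly infinite. The constants implied in $\lesssim$ and $\approx$ depend only on $n,p,q,\theta$ and, in Section \ref{T}, on $\delta$. They never depend on the weights, the interval or $X$. Constants called $M,M_1,\dots$ may depend on these data. We write $|\cdot|$ and $\la\cdot,\cdot\ra$ for the Euclidean norm and scalar product, ${\bf e}$ for the last vector of a standard basis, $\|\cdot\|_p$ for the unweighted $L^p$ norm and $\chi_E$ for the indicator of $E$. We put $\frac1r:=\big(\frac1q-\frac1p\big)_+$ and read $\frac00$ and $0\cdot\infty$ as zero.

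\section{Operators $P$ and $R$\label{PR}}

Let $g:I\to\R^d$ be measurable and $G(x):=\int_\alpha^x|g|^p<\infty$ for $x\in I$. With $g^\sharp:=|g|^{p-2}g$ we define, for $\R^d$-valued $y$,
$$
(Py)(x):=\frac1{G(x)}\int_\alpha^x\la g^\sharp,y\ra,\qquad Ry:=y-gPy .
$$
On the set where $G>0$ differentiation gives
\begin{equation}\label{dP}
(Py)'=\frac{\la g^\sharp,Ry\ra}{G}\quad\text{a.e.}
\end{equation}
For $g\equiv1$ on the semiaxis $R$ is the identity minus the Hardy average, whose invertibility is classical \cite{BHS}, \cite{KMP}. We need the following version.

\begin{lem}\label{lemR} {\rm(a)} For all $t\in I$ and $y\in L^p((\alpha,t);\R^d)$
\begin{equation}\label{Req}
\|y\|_{L^p(\alpha,t)}\approx\|Ry\|_{L^p(\alpha,t)}+G(t)^{\frac1p}|Py(t)| .
\end{equation}
{\rm(b)} Every $h\in L^p(I;\R^d)$ equals $Ry$ for some $y$ with $\|y\|_p\le(1+p)\|h\|_p$.
\end{lem}

\begin{proof} Since $g=0$ a.e. on $\{G=0\}$, only the points with $G>0$ matter. At such points put $(P^*y)(x):=\int_x^\beta\la g^\sharp,y\ra/G$. The inequalities of Hardy and Copson for the continuous measure $dG$, applied to $|y|/|g|$, give
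$$
\|gPy\|_p\le p'\|y\|_p,\qquad\|gP^*y\|_p\le p\|y\|_p .
$$
The first of these and H\"older's inequality bound the right-hand side of \eqref{Req} by the left-hand side. By \eqref{dP} we have $Py=Py(t)-P^*(\chi_{(\alpha,t)}Ry)$ on $(\alpha,t)$. As $y=Ry+gPy$, it follows that
$$
\|y\|_{L^p(\alpha,t)}\le(1+p)\|Ry\|_{L^p(\alpha,t)}+G(t)^{\frac1p}|Py(t)| .
$$
For (b) take $y:=h-gP^*h$. Fubini's theorem gives $P(gP^*h)=Ph+P^*h$. Hence $Py=-P^*h$ and $Ry=h$.
\end{proof}

We shall also use two standard facts on dyadic sums. For $\nu,s>0$ and $x_i\ge0$
\begin{equation}\label{sum}
\sum_{m\in\Z}2^{m\nu}\Big(\sum_{i\ge m}x_i\Big)^s\approx\sum_{m\in\Z}2^{m\nu}x_m^s
\end{equation}
with constants depending on $\nu$ and $s$, and likewise with $\sup_m$ in place of $\sum_m$ (see \cite{GHS}, Proposition 2.1). Also, Hardy's inequality shows that for $\eta\in L^p(0,\infty)$
\begin{equation}\label{gam}
\sum_{m\in\Z}2^m\gamma_m^p\lesssim\|\eta\|_p^p,\qquad\text{where}\quad\gamma_m:=2^{-m}\int_0^{2^m}|\eta| .
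\end{equation}

\section{Volterra operators with degenerate kernels\label{F}}

Let $b=(b_1,\dots,b_n)$ belong to $L^{p'}((\alpha,t);\R^n)$ for all $t\in I$. For scalar $h\in L^p(I)$ put
$$
(Fh)(x):=\int_\alpha^xb(y)h(y)\,dy\in\R^n .
$$
Thus $h\mapsto\la\lambda,Fh\ra$ is the Volterra operator with the kernel $\sum_k\lambda_k(x)b_k(y)$, on whose sign nothing is assumed. Starting with $b^{[1]}:=b$, define for $k=1,\dots,n$
\begin{gather*}
B_k(x):=\int_\alpha^x\big|b^{[k]}_k\big|^{p'},\qquad
e_k(x):=\frac1{B_k(x)}\int_\alpha^x\big|b^{[k]}_k\big|^{p'-2}b^{[k]}_k\,b^{[k]},\\
b^{[k+1]}:=b^{[k]}-b^{[k]}_ke_k .
\end{gather*}
The proof below shows that these integrals converge. For $\eta\in L^p(0,\infty)$ we put
\begin{equation}\label{Hk}
(H_k\eta)(x):=\la\lambda(x),e_k(x)\ra\int_0^{B_k(x)}\eta,\qquad
\|H_k\|_\rho:=\sup_{\|\eta\|_p\le1}\rho(|H_k\eta|).
\end{equation}

\begin{thm}\label{volt} {\rm(a)} For every $h\in L^p(I)$ there are $\eta_1,\dots,\eta_n\in L^p(0,\infty)$ with $\|\eta_k\|_p\lesssim\|h\|_p$ and
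$$
(Fh)(x)=\sum_{k=1}^ne_k(x)\int_0^{B_k(x)}\eta_k,\qquad x\in I .
$$
If $h=0$ on $(\alpha,t)$, then $\eta_k=0$ on $(0,B_k(t))$.

{\rm(b)} For every $\lambda$ and every lattice functional $\rho$
$$
C_F:=\sup_{\|h\|_p\le1}\rho(|\la\lambda,Fh\ra|)\approx\sum_{k=1}^n\|H_k\|_\rho .
$$
\end{thm}

\begin{proof} We use induction on $n$, the case $n=0$ being void. Let $P$ and $R$ correspond to $g:=|b_1|^{p'-2}b_1$, so that $g^\sharp=b_1$ and $G=B_1$. Put $z:=Fg=Ge_1$ and $\tilde b:=b^{[2]}=b-b_1e_1$.

The first coordinate of $\tilde b$ vanishes a.e. Each $\tilde b_j$ is the image of $b_j$ under the operator $R$ built from the function $b_1$ and the exponent $p'$. Hence $\tilde b\in L^{p'}(\alpha,t)$ by Lemma \ref{lemR}, and the induction hypothesis applies to $\tilde Fh:=\int_\alpha^x\tilde bh$, with the functions $e_k,B_k$, $k\ge2$.

We claim that
\begin{equation}\label{id}
(Fh)(x)=e_1(x)\int_\alpha^xb_1h+(\tilde FRh)(x).
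\end{equation}
On the initial interval where $G=0$ this is clear, since there $\tilde b=b$ and $Rh=h$. On $(x_0,\beta):=\{G>0\}$ the first term on the right is $zPh$, and by \eqref{dP}
$$
(zPh)'=bgPh+e_1b_1Rh=bh-\tilde b\,Rh .
$$
Moreover, $|zPh|(x)\le\|b\|_{L^{p'}(x_0,x)}\|h\|_{L^p(x_0,x)}\to0$ as $x\downarrow x_0$. Integration proves \eqref{id}.

{\it Sufficiency.} Define $\eta_1$ by $\eta_1\circ G=h/g$ a.e. with respect to $dG$, and $\eta_1:=0$ beyond the range of $G$. Then $\int_\alpha^xb_1h=\int_0^{B_1(x)}\eta_1$ and $\|\eta_1\|_p\le\|h\|_p$. Also $\|Rh\|_p\lesssim\|h\|_p$. If $h=0$ on $(\alpha,t)$, then $\eta_1=0$ on $(0,B_1(t))$ and $Rh=0$ on $(\alpha,t)$. So (a) follows from \eqref{id} by induction, and (a) implies $C_F\lesssim\sum_k\|H_k\|_\rho$.

{\it Necessity.} Take $\eta\in L^p(0,\infty)$ and let $\gamma_m$ be as in \eqref{gam}. On the set $E_m:=\{2^{m-1}<G\le2^m\}$ we have
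\begin{equation}\label{H1}
|H_1\eta|\le2\gamma_m|\la\lambda,z\ra| .
\end{equation}
For $j\ge1$ and signs $\varepsilon_m=\pm1$ put
$$
h_\varepsilon:=\sum_{|m|\le j}\varepsilon_m\gamma_m\,g\chi_{\{G\le2^m\}} .
$$
By \eqref{sum} and \eqref{gam},
$$
\|h_\varepsilon\|_p^p\le\sum_i2^i\Big(\sum_{m\ge i}\gamma_m\Big)^p\lesssim\|\eta\|_p^p .
$$
On $E_m$, $|m|\le j$, the function $\la\lambda,Fh_\varepsilon\ra$ is the sum of $\varepsilon_m\gamma_m\la\lambda,z\ra$ and a term independent of $\varepsilon_m$. Its modulus is therefore at least $\gamma_m|\la\lambda,z\ra|$ for one of the two values of $\varepsilon_m$. Writing $\mathbb E$ for the average over all choices of signs, we obtain from \eqref{H1}
$$
|H_1\eta|\sum_{|m|\le j}\chi_{E_m}\lesssim\big(\mathbb E\,|\la\lambda,Fh_\varepsilon\ra|^\theta\big)^{\frac1\theta}.
$$
By \eqref{conv} the value of $\rho$ on the right-hand side is $\lesssim C_F\|\eta\|_p$. Letting $j\to\infty$ we get $\|H_1\|_\rho\lesssim C_F$.

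Now \eqref{id} gives $\rho(|\la\lambda,\tilde FRh\ra|)\lesssim C_F\|h\|_p$. By Lemma \ref{lemR}(b) this means $C_{\tilde F}\lesssim C_F$, and the induction hypothesis yields $\|H_k\|_\rho\lesssim C_F$ for $k\ge2$.
\end{proof}

\begin{rem} The idea of splitting a degenerate kernel into Hardy kernels is due to Rychkov \cite{R1}, \cite{R2}. He split the kernels $\sum_ka_k(x)y^k$ term by term under a doubling condition on the weight, and pointed out that without it the termwise splitting may fail. In Theorem \ref{volt} the basis $e_k(x)$ moves with $x$, and no condition is needed.
\end{rem}

\section{Operator $L$\label{L}}

From now on $X$ is admissible. We begin with three observations.

Since $v_n<\infty$ a.e., the first $n$ moments of a function from $L^p_{v_n}$ on a compact subinterval can be prescribed at will. So for each $t\in I$ there are compactly supported functions $\zeta_{t,\xi}\in W$, linear in $\xi\in\R^n$, with $J\zeta_{t,\xi}(t)=\xi$.

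By (X1), $X$ contains all compactly supported functions of $W$. Two elements of $X$ with equal jets at $t$ may be glued at $t$, and the result is in $X$.

Finally, suppose a space is complete under $\|f\|+|Jf(t)|$, where $\|\cdot\|$ is itself a norm. Then
\begin{equation}\label{drop}
|Jf(t)|\le M\|f\| .
\end{equation}
Otherwise there would be $f_j$ with $\|f_j\|\to0$ and $Jf_j(t)\to\xi\neq0$. This is a Cauchy sequence, and its limit is a non-zero element with $\|f\|=0$. In particular, $(X,\|\cdot\|_W)$ is a reflexive Banach space, and the jets of its unit ball are locally uniformly bounded.

\begin{rem}\label{closure} If a linear class $X'\subset W$ satisfies (X1), so does its closure. Indeed, fix $t$ and let $Kf$ equal $f$ on $(\alpha,t]$ and $\zeta_{t,Jf(t)}$ on $[t,\beta)$. The operator $K$ is bounded on $W$ and preserves $X'$, hence also $\overline{X'}$. If $f$ coincides with $f_1\in\overline{X'}$ near $\alpha$ and with $f_2\in\overline{X'}$ near $\beta$, then $f-Kf_1-(f_2-Kf_2)$ has compact support, so $f\in\overline{X'}$. By Fatou's lemma for $\rho$, the constant $C_\rho$ is the same for $X'$ and $\overline{X'}$.
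\end{rem}

Let $\varphi=(\varphi_1,\dots,\varphi_n)$ be functions with locally absolutely continuous jets and with an everywhere invertible Wronski matrix $\Phi:=(J\varphi_1,\dots,J\varphi_n)$. Put
$$
Lf:=f^{(n)}-\la\varphi^{(n)},\Phi^{-1}Jf\ra,\qquad b:=v_n^{-\frac1p}\Phi^{-1}{\bf e}.
$$
Thus $L$ is the differential operator with leading coefficient one and fundamental system $\varphi$. If $bh$ is integrable on each $(\alpha,t)$, variation of constants shows that $f_h(x):=\la\varphi(x),\int_\alpha^xbh\ra$ satisfies
\begin{equation}\label{fh}
Jf_h(x)=\Phi(x)\int_\alpha^xbh,\qquad v_n^{\frac1p}Lf_h=h .
\end{equation}

\begin{thm}\label{fact} The functions $\varphi_1,\dots,\varphi_n$ can be chosen so that $b\in L^{p'}(\alpha,t)$ for all $t\in I$ and

{\rm(a)} $\|Lf\|_{L^p_{v_n}}\lesssim\|f\|_W$ for all $f\in X$;

{\rm(b)} $f_h\in X$ and $\|f_h\|_W\approx\|h\|_p$ for all $h\in L^p(I)$.

\noindent In particular, if $X=W_0$, then $L$ is an isomorphism of $X$ onto $L^p_{v_n}$ and $\|f\|_W\approx\|Lf\|_{L^p_{v_n}}$.
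\end{thm}

\begin{proof} The unit ball of $X$ is locally uniformly bounded. So adding to $v_0$ a sufficiently small positive function changes the norm of $X$ by a factor of at most $2$, and we may assume $v_0>0$.

Put $D_0f:=(v_k^{1/p}f^{(k)})_{k=0}^n$ and $\|y\|_{(t)}:=\|y\|_{L^p(t,\beta)}$. Let $X_t$ be the space of restrictions of elements of $X$ to $[t,\beta)$. Extension to the left by $\zeta_{t,Jf(t)}$ identifies it with a closed subspace of $X$. By \eqref{drop}, $X_t$ is a reflexive Banach space under $\|D_0f\|_{(t)}$, and the jets at points of $[t,\beta)$ are bounded maps on it. Let $X_{\rm loc}$ consist of the functions on $I$ which belong to every $X_t$.

{\it Induction hypothesis.} We construct $\varphi_1,\dots,\varphi_n\in X_{\rm loc}$ one after another. Once $\varphi_k$ is chosen, we put
\begin{gather*}
g_k:=D_{k-1}\varphi_k,\qquad G_k(t):=\int_t^\beta|g_k|^p,\\
(P_kf)(t):=\frac1{G_k(t)}\int_t^\beta\la g_k^\sharp,D_{k-1}f\ra,\qquad D_kf:=D_{k-1}f-g_kP_kf .
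\end{gather*}
The requirement on $\varphi_k$ is that for every $t\in I$
\begin{equation}\label{hyp}
G_k(t)>0\quad\text{and}\quad(P_kf)(t),\ f\in X_t,\ \text{depends only on}\ Jf(t).
\end{equation}
Suppose that \eqref{hyp} holds for $k\le m$, where $0\le m\le n$. This has three consequences. By $m$ applications of the mirror image of \eqref{Req},
\begin{equation}\label{eqv}
\|D_0f\|_{(t)}\approx\|D_mf\|_{(t)}+\sum_{k=1}^mG_k(t)^{\frac1p}|P_kf(t)|,\qquad f\in X_t .
\end{equation}
By \eqref{hyp}, $D_m$ is a differential expression: for some matrix function $Y_m$
\begin{equation}\label{loc}
D_mf=v_n^{\frac1p}f^{(n)}{\bf e}+Y_mJf .
\end{equation}
Lastly, $P_i\varphi_i=1$ and $D_i\varphi_i=0$, whence
\begin{equation}\label{tri}
P_k\varphi_i=0\quad(i<k\le m),\qquad D_m\varphi_i=0\quad(i\le m).
\end{equation}
The matrix $(P_k\varphi_i(t))_{i,k\le m}$ is thus unitriangular, and $J\varphi_1(t),\dots,J\varphi_m(t)$ are linearly independent for every $t$. Let $\mathcal N_m$ be the span of $\varphi_1,\dots,\varphi_m$. By subtracting an element of $\mathcal N_m$ from a function $f$ we can make $P_1f,\dots,P_mf$ vanish at a given point, without changing $D_mf$.

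{\it Minimal functions.} Let $m<n$ and
$$
V_t(\xi):=\inf\{\|D_mf\|_{(t)}:\ f\in X_t,\ Jf(t)=\xi\}.
$$
This is a seminorm on $\R^n$. The infimum is attained by \eqref{eqv} and reflexivity. We call $f\in X_t$ {\it minimal on} $[t,\beta)$ if $\|D_mf\|_{(t)}=V_t(Jf(t))$. Multiplication by constants and addition of elements of $\mathcal N_m$ preserve minimality. By \eqref{loc} and gluing, a function minimal on $[s,\beta)$ is minimal on $[t,\beta)$ for all $t>s$.

We claim that for $s_0<t_0$ in $I$ there is $M$ such that
\begin{equation}\label{uc}
\|D_0f\|_{(s_0)}\le M|Jf(t_0)|\quad\text{for every $f$ minimal on $[s_0,\beta)$.}
\end{equation}
Let $s\in[s_0,t_0]$ and let $\pi$ be the Taylor polynomial of $f$ at $s$ of degree less than $n$. Let $\tilde f\in X_s$ equal $\pi$ on $[s,t_0]$ and $\zeta_{t_0,J\pi(t_0)}$ on $[t_0,\beta)$. Since $J\tilde f(s)=Jf(s)$, minimality and \eqref{eqv} give
\begin{equation}\label{qm}
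\|D_0f\|_{(s)}\lesssim\|D_0\tilde f\|_{(s)}\le M_1|Jf(s)|,
\end{equation}
with $M_1$ independent of $s$ and $f$. For $s_0\le s<t\le t_0$, Taylor's formula, H\"older's inequality and \eqref{qm} yield
$$
|Jf(s)|\le M_2\Big(|Jf(t)|+\int_s^t|f^{(n)}|\Big)\le M_2|Jf(t)|+M_3\Big(\int_s^t\sigma\Big)^{\frac1{p'}}|Jf(s)| .
$$
Hence $|Jf(s)|\le2M_2|Jf(t)|$ whenever $t-s$ is below a bound independent of $f$. Finitely many such steps give $|Jf(s_0)|\le M_4|Jf(t_0)|$, and \eqref{uc} follows from \eqref{qm}.

{\it Construction of $\varphi_{m+1}$.} Fix $t_0\in I$ and points $s_j<t_0$ with $s_j\downarrow\alpha$. As $m<n$, there is $f_j$ minimal on $[s_j,\beta)$ whose jet at $s_j$ is not the jet of an element of $\mathcal N_m$. Subtracting such an element we arrange $P_kf_j(t_0)=0$ for $k\le m$. The function $f_j$ is still non-zero, so $Jf_j(t_0)\ne0$ by \eqref{uc}. We normalize it by $|Jf_j(t_0)|=1$.

By \eqref{uc} the sequence $(f_j)_{j\ge i}$ is bounded in $X_{s_i}$ for each $i$. A diagonal subsequence converges weakly in every $X_t$ to some $\varphi_{m+1}\in X_{\rm loc}$, and its jets converge at every point. Along this subsequence
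$$
\|D_m\varphi_{m+1}\|_{(t)}\le\liminf_jV_t(Jf_j(t))=V_t(J\varphi_{m+1}(t)),
$$
so $\varphi_{m+1}$ is minimal on every $[t,\beta)$. Also $|J\varphi_{m+1}(t_0)|=1$ and $P_k\varphi_{m+1}(t_0)=0$ for $k\le m$. Therefore $\varphi_{m+1}\notin\mathcal N_m$.

We check \eqref{hyp}. Suppose $G_{m+1}(t)=0$, and take $\psi\in\varphi_{m+1}+\mathcal N_m$ with $P_k\psi(t)=0$ for $k\le m$. By \eqref{eqv}, $\psi=0$ on $[t,\beta)$. By \eqref{uc}, $\psi=0$ on $I$. This contradicts $\varphi_{m+1}\notin\mathcal N_m$. Next, let $f\in X_t$ and $Jf(t)=0$. The function $\tau\mapsto\|D_m(\varphi_{m+1}+\tau f)\|_{(t)}^p$ has a minimum at $\tau=0$, so $\int_t^\beta\la g_{m+1}^\sharp,D_mf\ra=0$. Thus $P_{m+1}f(t)=0$, and the induction step is complete.

{\it Conclusion.} For $m=n$ the matrix $\Phi$ is invertible everywhere. By \eqref{loc} and \eqref{tri} we have $Y_nJ\varphi_i=-v_n^{1/p}\varphi_i^{(n)}{\bf e}$ a.e. for every $i$. This determines $Y_n$ and shows that
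$$
D_nf=v_n^{\frac1p}(Lf)\,{\bf e}.
$$
Letting $t\downarrow\alpha$ in \eqref{eqv} we obtain (a).

Let $h\in L^p(I)$ have compact support. Then $f_h$ vanishes near $\alpha$ and coincides with an element of $\mathcal N_n$ near $\beta$. Moreover, $f_h^{(n)}=v_n^{-1/p}h+\la\varphi^{(n)},\int_\alpha^xbh\ra$ is locally in $L^p_{v_n}$. So $f_h\in X$ by (X1). For $t$ close to $\alpha$ the sum in \eqref{eqv} vanishes, and therefore $\|f_h\|_W\approx\|h\|_p$. The map $f\mapsto Jf(t)$ is bounded on $X$, so \eqref{fh} forces $b\in L^{p'}(\alpha,t)$. Now (b) follows by density.

Finally, a compactly supported $f\in W$ equals $f_h$ with $h=v_n^{1/p}Lf$. This gives the assertion on $W_0$.
\end{proof}

\begin{rem} For $p=2$ the model is the classical reduction of a positive quadratic functional to the integral of a square by means of the Riccati equation, see \cite{Co}. For $p\ne2$ the Euler--Lagrange equation is nonlinear and its solutions do not form a linear space. This is why the functional is changed after each step.
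\end{rem}

\section{Operators $H_1,\dots,H_n$\label{H}}

\begin{thm}\label{split} Let $1<p<\infty$, let \eqref{V} hold and let $X$ be admissible. There are locally absolutely continuous functions $e_k:I\to\R^n$ and $B_k:I\to(0,\infty)$, $k=1,\dots,n$, with $B_k$ non-decreasing, which depend only on $X$ and its norm and have the following properties.

{\rm(a)} For every $f\in X$ there are $\eta_k\in L^p(0,\infty)$ with $\|\eta_k\|_p\lesssim\|f\|_W$ and
\begin{equation}\label{rep}
Jf(x)=\sum_{k=1}^ne_k(x)\int_0^{B_k(x)}\eta_k,\qquad x\in I.
\end{equation}
If $f=0$ on $(\alpha,t)$, then $\eta_k=0$ on $(0,B_k(t))$.

{\rm(b)} For any $\lambda$ and any lattice functional $\rho$, the inequality \eqref{Rin} holds if and only if the operators $H_k$ given by \eqref{Hk} are all bounded, and
$$
C_\rho\approx\sum_{k=1}^n\|H_k\|_\rho .
$$
\end{thm}

\begin{proof} Take $L,\Phi,b$ from Theorem \ref{fact}. The space $\{f\in X:Lf=0\}$ has dimension $d\le n$. Let $\psi_1,\dots,\psi_d$ be an Auerbach basis of it, that is, a basis of unit vectors whose coordinate functionals have norm one. The vectors $\Phi^{-1}J\psi_i$ are constant.

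We attach these functions to \eqref{fh} by enlarging the interval. We may suppose $\alpha$ finite. If it is not, we first make a smooth increasing change of variable in \eqref{fh}, sharing the Jacobian between $b$ and $h$ so that their $L^{p'}$ and $L^p$ norms are preserved. Put $I^*:=(\alpha-d,\beta)$ and $I_i:=(\alpha-i,\alpha-i+1)$, and extend $b$ by $b:=\Phi^{-1}J\psi_i$ on $I_i$. For $h\in L^p(I^*)$ let
$$
Sh:=f_{h|_I}+\sum_{i=1}^d\psi_i\int_{I_i}h .
$$
Then $Sh\in X$, $\|Sh\|_W\lesssim\|h\|_p$ and $J(Sh)(x)=\Phi(x)\int_{\alpha-d}^xbh$ for $x\in I$.

Conversely, for $f\in X$ put $h:=v_n^{1/p}Lf$ on $I$. By Theorem \ref{fact}, $f-f_h=\sum_ic_i\psi_i$ with $|c_i|\lesssim\|f\|_W$. Setting $h:=c_i$ on $I_i$ we get $f=Sh$ and $\|h\|_p\lesssim\|f\|_W$. If $f=0$ on $(\alpha,t)$, then $h$ and $f-f_h$ vanish there. In that case all $c_i=0$, so $h=0$ on $(\alpha-d,t)$.

Apply Theorem \ref{volt} on $I^*$ to $b$, to the vector $\Phi^T\lambda$ extended by zero, and to the functional $g\mapsto\rho(g|_I)$. By the above $C_F\approx C_\rho$. We restrict the resulting functions $B_k$, $e_k$ to $I$ and multiply $e_k$ by $\Phi$. This gives (a) and (b). The left-hand side of \eqref{rep} runs over the whole of $\R^n$, so no $B_k(x)$ can vanish.
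\end{proof}

We now specialize to \eqref{Lin}. Put
$$
a_k:=\la\lambda,e_k\ra,\qquad E_{k,m}:=\{x\in I:2^{m-1}<B_k(x)\le2^m\}.
$$
For a Borel set $\Delta\subset I$ let $C(\Delta)$ be the least constant in \eqref{Lin} with $\mu$ restricted to $\Delta$, and
$$
C_k(\Delta):=\Big\|\Big(2^{\frac m{p'}}\|a_k\chi_{\Delta\cap E_{k,m}}\|_{L^q_\mu}\Big)_{m\in\Z}\Big\|_{\ell^r}.
$$

\begin{thm}\label{Leb} Let $1<p<\infty$, $0<q<\infty$. For every Borel set $\Delta\subset I$
\begin{equation}\label{disc}
\|\chi_\Delta H_k\|_{L^p\to L^q_\mu}\approx C_k(\Delta),\qquad C(\Delta)\approx\sum_{k=1}^nC_k(\Delta).
\end{equation}
If $d\mu=w\,dx$, then the least constant in \eqref{Lin} satisfies $C\approx A_1+\dots+A_n$, where
$$
A_k:=\begin{cases}
\displaystyle\sup_{t\in I}B_k(t)^{\frac1{p'}}\left(\int_t^\beta|a_k|^qw\right)^{\frac1q},&p\le q,\\[3mm]
\displaystyle\left(\int_IB_k(x)^{\frac r{p'}}\left(\int_x^\beta|a_k|^qw\right)^{\frac rp}|a_k(x)|^qw(x)\,dx\right)^{\frac1r},&q<p .
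\end{cases}
$$
\end{thm}

\begin{proof} In view of Theorem \ref{split}(b) this is the classical theory of one Hardy operator, and we recall the argument. On $E_{k,m}$ we have $|H_k\eta|\le2^{m/p'}(2^{m/p}\gamma_m)|a_k|$. So \eqref{gam} and H\"older's inequality give $\|\chi_\Delta H_k\|\lesssim C_k(\Delta)$.

For $x_m\ge0$ the function $\eta:=\sum_mx_m2^{-m/p}\chi_{(2^{m-2},2^{m-1})}$ satisfies $\|\eta\|_p\le\|(x_m)\|_{\ell^p}$ and $|H_k\eta|\ge\frac14x_m2^{m/p'}|a_k|$ on $E_{k,m}$. The norm of a diagonal operator from $\ell^p$ to $\ell^q$ is the $\ell^r$ norm of its diagonal, so the reverse estimate follows.

To see that $A_k\approx C_k(I)$ for $q<p$, write $B_k^{r/p'}\approx\sum_m2^{mr/p'}\chi_{\{B_k>2^{m-1}\}}$ and integrate:
$$
A_k^r\approx\sum_m2^{\frac{mr}{p'}}\Big(\sum_{i\ge m}\int_{E_{k,i}}|a_k|^qw\Big)^{\frac rq}.
$$
Now apply \eqref{sum}. For $p\le q$ use the supremum form of \eqref{sum}.
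\end{proof}

\begin{rem} A change of variable gives $\|H_k\|_\rho\approx B_k(\alpha+)^{1/p'}\rho(|a_k|)+C_k'$, where $C_k'$ is the least constant in
$$
\rho\Big(|a_k(x)|\int_\alpha^xh\Big)\le C_k'\Big(\int_Ih^p(B_k')^{1-p}\Big)^{\frac1p},\qquad h\ge0 .
$$
For the mixed norms \eqref{mixed} with Oinarov's kernel these are the inequalities for the operators ${\bf T}$ and $\mathfrak S$ characterized in \cite{PS}, Theorems 4.1 and 5.2. Those criteria therefore apply to every admissible Sobolev space on the right-hand side.
\end{rem}

\section{$X\to L^q_\mu$ boundedness and the Wronskian\label{T}}

For $t\in I$ put
$$
\omega(t):=\sup\big\{|\det(Jf_1(t),\dots,Jf_n(t))|:\ f_i\in X,\ \|f_i\|_W\le1\big\}.
$$
By the observations opening Section \ref{L}, $0<\omega(t)<\infty$ and the supremum is attained. Fix $\delta\in(0,1]$. For every $t$ choose, in any manner, $f_{t,1},\dots,f_{t,n}\in X$ with
\begin{equation}\label{wr}
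\|f_{t,i}\|_W\le1,\qquad|\det(Jf_{t,1}(t),\dots,Jf_{t,n}(t))|\ge\delta\,\omega(t),
\end{equation}
and put $U_t:=\sum_{i=1}^n|\Lambda f_{t,i}|$.

\begin{thm}\label{test} Let $1<p<\infty$, $0<q<\infty$, let \eqref{V} hold and let $X$ be admissible. The inequality \eqref{Lin} holds if and only if $A<\infty$, where
$$
A:=\begin{cases}
\displaystyle\sup_{t\in I}\|\chi_{[t,\beta)}U_t\|_{L^q_\mu},&p\le q,\\[2mm]
\displaystyle\sup_{\{t_j\}}\Big(\sum_j\|\chi_{[t_j,t_{j+1})}U_{t_j}\|_{L^q_\mu}^r\Big)^{\frac1r},&q<p,
\end{cases}
$$
and $\{t_j\}$ runs over the finite increasing sequences in $I$. In addition, $C\approx A$.
\end{thm}

\begin{proof} In this proof $\Delta$ denotes an interval $[s,t)$ with $s,t\in I$. Put
$$
A(\Delta):=\sup_{s\le t_0<\dots<t_N\le t}\Big\|\Big(\|\chi_{[t_j,t_{j+1})}U_{t_j}\|_{L^q_\mu}\Big)_{j<N}\Big\|_{\ell^r}.
$$
In both cases $A=\sup_\Delta A(\Delta)$. If $\Delta$ is divided into finitely many intervals $\Delta_j$, then
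\begin{equation}\label{super}
\|(A(\Delta_j))_j\|_{\ell^r}\le A(\Delta).
\end{equation}

{\it Sufficiency.} It is enough to prove $C(\Delta)\lesssim A(\Delta)$. By monotone convergence we may suppose that $\mu$ is finite and $\lambda$ is bounded $\mu$-a.e. Then $C(\Delta)<\infty$.

Let $\epsilon>0$ be a number to be fixed below. We call an index $k$ {\it slow} on $\Delta=[s,t)$ if $B_k(t)\le(1+\epsilon)B_k(s)$, and {\it fast} otherwise.

Take $f\in X$ with $\|f\|_W\le1$. By \eqref{wr} and Cramer's rule, $Jf(s)=\sum_ic_iJf_{s,i}(s)$ with $|c_i|\le1/\delta$. Gluing shows that
$$
\tilde f:=\chi_{[s,\beta)}\Big(f-\sum_ic_if_{s,i}\Big)\in X,\qquad\|\tilde f\|_W\le1+\frac n\delta .
$$
By Theorem \ref{split}(a), $\Lambda\tilde f=\sum_kH_k\eta_k$, where $\|\eta_k\|_p\lesssim1$ and $\eta_k=0$ on $(0,B_k(s))$. Thus
$$
|\Lambda f|\le\delta^{-1}U_s+\sum_{k=1}^n|H_k\eta_k|\quad\text{on }\Delta .
$$
For fast $k$ we use $\|\chi_\Delta H_k\eta_k\|_{L^q_\mu}\lesssim C_k(\Delta)$. For slow $k$ H\"older's inequality gives $|H_k\eta_k|\lesssim(\epsilon B_k(s))^{1/p'}|a_k|$ on $\Delta$. Applying $H_k$ to $\chi_{(0,B_k(s))}$ and using \eqref{disc}, we also have
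$$
B_k(s)^{\frac1{p'}}\|a_k\chi_\Delta\|_{L^q_\mu}\le\|\chi_\Delta H_k\|_{L^p\to L^q_\mu}\lesssim C(\Delta).
$$
Altogether, with $c=c(n,p,q,\delta)$ independent of $\epsilon$,
$$
C(\Delta)\le c\Big(A(\Delta)+\epsilon^{\frac1{p'}}C(\Delta)+\sum_{k\ {\rm fast}}C_k(\Delta)\Big).
$$
We fix $\epsilon:=(2c)^{-p'}$ and absorb the middle term:
\begin{equation}\label{key}
C(\Delta)\lesssim A(\Delta)+\sum_{k\ {\rm fast}}C_k(\Delta).
\end{equation}

We now prove $C(\Delta)\lesssim A(\Delta)$ by induction on the number of indices fast on $\Delta$. If there are none, this is \eqref{key}. Otherwise let $k$ be fast. Since $B_k$ is positive and continuous, we can divide $\Delta$ into finitely many intervals $\Delta_j$ across each of which $B_k$ grows by the factor $1+\epsilon$ exactly, except the last, where it grows by at most this factor.

The index $k$ is slow on every $\Delta_j$, and so is each index slow on $\Delta$. Hence the induction hypothesis applies to the $\Delta_j$. A set $E_{k,m}$ meets at most $2+\log2/\log(1+\epsilon)$ of them. Therefore, by \eqref{disc} and \eqref{super},
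$$
C_k(\Delta)\lesssim\|(C_k(\Delta_j))_j\|_{\ell^r}\lesssim\|(C(\Delta_j))_j\|_{\ell^r}\lesssim\|(A(\Delta_j))_j\|_{\ell^r}\le A(\Delta).
$$
This holds for each fast $k$, and \eqref{key} completes the step. There are at most $n$ steps, so $C\lesssim A$.

{\it Necessity.} Let $\Delta_j:=[t_j,t_{j+1})$. These intervals are disjoint and $r\ge q$, so the definition of $C_k$ gives $\|(C_k(\Delta_j))_j\|_{\ell^r}\le C_k(I)$. By \eqref{disc},
\begin{equation}\label{nec}
\|(C(\Delta_j))_j\|_{\ell^r}\lesssim C .
\end{equation}
Since $\|\chi_{\Delta_j}U_{t_j}\|_{L^q_\mu}\lesssim C(\Delta_j)$, we obtain $A\lesssim C$.
\end{proof}

Call $f\in X$ {\it extremal at} $t$ if it has the least norm among the elements of $X$ with the same jet at $t$. For $t<\tau$ put
$$
\mathcal A(t,\tau):=\sup\big\{\|\chi_{[t,\tau)}\Lambda f\|_{L^q_\mu}:\ f\ \text{extremal at}\ t,\ \|f\|_W\le1\big\}.
$$

\begin{cor}\label{extr} Under the assumptions of Theorem \ref{test}
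\begin{equation}\label{Cext}
C\approx\begin{cases}
\displaystyle\sup_{t\in I}\mathcal A(t,\beta),&p\le q,\\
\displaystyle\sup_{\{t_j\}}\Big(\sum_j\mathcal A(t_j,t_{j+1})^r\Big)^{\frac1r},&q<p .
\end{cases}
\end{equation}
\end{cor}

\begin{proof} Take $\delta=1$ and replace each $f_{t,i}$ by the extremal function with the same jet at $t$. This preserves \eqref{wr}, and then
$$
\|\chi_{[t,\tau)}U_t\|_{L^q_\mu}\lesssim\mathcal A(t,\tau)\le C([t,\tau)).
$$
Apply Theorem \ref{test} and \eqref{nec}.
\end{proof}

\begin{rem} Define $\omega_\mu(t)$ as $\omega(t)$, with the additional constraints $\|\Lambda f_i\|_{L^q_\mu}\le1$. For $p\le q$ Theorem \ref{test} shows that \eqref{Lin} is equivalent to the single condition $\inf_t\omega_\mu(t)/\omega(t)>0$.
\end{rem}

\section{The overdetermined Hardy inequality and the Sturm--Liouville operator\label{App}}

Let $v_0=\dots=v_{n-1}=0$ and $v_n=v$, and suppose that $w$ is not zero a.e. Then \eqref{Win} is the Hardy inequality of order $n$,
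\begin{equation}\label{Hardy}
\left(\int_I|f|^qw\right)^{\frac1q}\le C\left(\int_I|f^{(n)}|^pv\right)^{\frac1p},\qquad f\in X.
\end{equation}
Denote by $\Pi$ the space of polynomials of degree less than $n$. For $\pi\in\Pi$ the Lagrange bracket
$$
[f,\pi]:=\sum_{i=0}^{n-1}(-1)^if^{(n-1-i)}\pi^{(i)}
$$
satisfies $[f,\pi]'=f^{(n)}\pi$. Let $\Pi_-$ and $\Pi_+$ be any subspaces of $\Pi$ whose elements belong to $L^{p'}_\sigma$ near $\alpha$ and near $\beta$, respectively. We impose the boundary conditions
\begin{equation}\label{bc}
[f,\pi](\alpha+)=0\quad(\pi\in\Pi_-),\qquad[f,\pi](\beta-)=0\quad(\pi\in\Pi_+).
\end{equation}
For any $t\in I$ they can be written as
\begin{equation}\label{mom}
\int_\alpha^tf^{(n)}\pi=[f,\pi](t)\quad(\pi\in\Pi_-),\qquad
\int_t^\beta f^{(n)}\pi=-[f,\pi](t)\quad(\pi\in\Pi_+).
\end{equation}
So they define a closed subspace $X\subset W$ with property (X1).

This covers the usual formulations. If $\alpha$ is finite and $\sigma$ is integrable near $\alpha$, the condition $f^{(j)}(\alpha)=0$ corresponds to $\pi(x)=(x-\alpha)^{n-1-j}$, and similarly at $\beta$. For arbitrary $I$ and $\sigma$, the largest possible $\Pi_\pm$ give $X=W_0$. Indeed, a bounded functional on $W$ has the form $\int_If^{(n)}Q+\la c,Jf(t)\ra$ with $Q\in L^{p'}_\sigma$. If it vanishes on compactly supported functions, then $Q$ coincides with an element of $\Pi_-$ on $(\alpha,t)$ and with an element of $\Pi_+$ on $(t,\beta)$. By \eqref{mom} its value at $f\in X$ depends only on $Jf(t)$, and is therefore zero.

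On $\Pi\times\Pi$ the bracket is a constant non-degenerate bilinear form. Hence (X2), which says $X\cap\Pi=\{0\}$, is equivalent to $\Pi_-+\Pi_+=\Pi$.

It remains to find the extremal functions. When $Jf(t)$ is given, \eqref{mom} consists of two independent moment problems for $f^{(n)}$. By the Hahn--Banach theorem the least $L^p_v(\alpha,t)$ norm in the first is
$$
m_t(f):=\sup_{\pi\in\Pi_-}\frac{|[f,\pi](t)|}{\big(\int_\alpha^t|\pi|^{p'}\sigma\big)^{1/p'}}.
$$
By the Lagrange rule and convexity, a solution of the second has the least norm exactly when $v|f^{(n)}|^{p-2}f^{(n)}\in\Pi_+$. So the restrictions to $[t,\beta)$ of the functions extremal at $t$ form the $n$-parameter family
$$
\mathcal E:=\big\{f:\ f^{(n)}=\sigma|Q|^{p'-2}Q\ \text{for some}\ Q\in\Pi_+,\ \ [f,\pi](\beta-)=0\ \text{for all}\ \pi\in\Pi_+\big\},
$$
and the $p$-th power of the norm of such an extremal function is $m_t(f)^p+\int_t^\beta|Q|^{p'}\sigma$. Corollary \ref{extr} now gives the solution of the overdetermined problem.

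\begin{thm} Let $n\ge1$, $1<p<\infty$, $0<q<\infty$, and put
$$
\mathcal A(t,\tau):=\sup_{f\in\mathcal E}\frac{\big(\int_t^\tau|f|^qw\big)^{1/q}}{m_t(f)+\big(\int_t^\beta|Q|^{p'}\sigma\big)^{1/p}}.
$$
The inequality \eqref{Hardy} holds under the conditions \eqref{bc} if and only if $\Pi_-+\Pi_+=\Pi$ and the right-hand side of \eqref{Cext} is finite. In this case \eqref{Cext} is a two-sided estimate of the least constant.
\end{thm}

For example, let $I=(0,1)$, $\sigma\in L^1(0,1)$ and $Jf(0)=Jf(1)=0$. This is the maximal overdetermined problem, solved in \cite{NS2} for $n=p=q=2$. Here $\Pi_\pm=\Pi$. Writing $h_Q:=\sigma|Q|^{p'-2}Q$, we get for all $n$ and $1<p\le q<\infty$
$$
C\approx\sup_{0<t<1}\ \sup_{Q\in\Pi}\
\frac{\Big(\int_t^1\big|\int_x^1(y-x)^{n-1}h_Q(y)\,dy\big|^qw(x)\,dx\Big)^{1/q}}
{\Big(\int_t^1|Q|^{p'}\sigma\Big)^{1/p}+\sup\limits_{\pi\in\Pi}\big|\int_t^1\pi h_Q\big|\Big(\int_0^t|\pi|^{p'}\sigma\Big)^{-1/p'}} .
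$$

We return to general $v_0,\dots,v_n$ and take $p=q=2$. Suppose also that $v_n$ and $w$ are locally integrable and $w>0$ a.e. The closure of the form $\|f\|_W^2$, given on compactly supported functions, defines the self-adjoint operator
$$
\mathcal Lf:=\frac1w\sum_{k=0}^n(-1)^k\big(v_kf^{(k)}\big)^{(k)}
$$
in $L^2_w$. The bottom of its spectrum is $C^{-2}$, where $C$ is the constant in \eqref{Win} for $X=W_0$. It is zero if (X2) fails, so we assume (X2).

Let $K_i(\cdot,t)$, $0\le i<n$, be the element of the Hilbert space $X$ which represents $f\mapsto f^{(i)}(t)$. Thus $K_0$ is Green's function and $K_i=\partial_t^iK_0$. Let ${\bf G}(t)$ be the Gram matrix of these $n$ elements, and put
$$
\Gamma(x,t):=\sum_{i,j=0}^{n-1}\big({\bf G}(t)^{-1}\big)_{ij}K_i(x,t)K_j(x,t).
$$
The orthogonal projection onto the span of the $K_i(\cdot,t)$ preserves jets at $t$. By Hadamard's inequality, an orthonormal basis $f_{t,1},\dots,f_{t,n}$ of this span satisfies \eqref{wr} with $\delta=1$. For this basis $\sum_if_{t,i}(x)^2=\Gamma(x,t)$.

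If $C<\infty$ and $\iota:X\to L^2_w$ is the embedding, then $\mathcal L^{-1}=\iota\iota^*$. For a compact interval $\Delta\subset I$ the operator $\chi_\Delta\iota$ is compact by the Arzel\`a--Ascoli theorem, and $\chi_{I\setminus\Delta}\to0$ strongly as $\Delta\uparrow I$. Hence the essential norm of $\iota$ equals $\inf_\Delta C(I\setminus\Delta)$. Applying Theorem \ref{test} to the weights $w$ and $w\chi_{I\setminus\Delta}$, we arrive at our last result.

\begin{thm} Under these assumptions, with constants depending only on $n$,
$$
\frac1{\inf{\rm spec}\,\mathcal L}\approx\sup_{t\in I}\int_t^\beta\Gamma(x,t)w(x)\,dx .
$$
If this quantity is finite, then
$$
\frac1{\inf{\rm spec}_{\rm ess}\,\mathcal L}\approx\inf_\Delta\,\sup_{t\in I}\int_{(t,\beta)\setminus\Delta}\Gamma(x,t)w(x)\,dx,
$$
where $\Delta$ runs over the compact subintervals of $I$, and the spectrum is discrete exactly when the last expression is zero.
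\end{thm}

Replacing $v_0$ by $v_0+w$ shifts the spectrum by one and ensures both (X2) and $C\le1$. The discreteness criterion therefore applies to every operator $\mathcal L$ of this form.

\end{document}
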